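\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S_{\cR}^{\mathrm{sq}}}
\newcommand{\Ssq}{S_{\mathrm{sq}}}
\newcommand{\mand}{\qquad\text{and}\qquad}

\title[Squarefree $L_2$-norms via modular hyperbolas]
{Squarefree $L_2$-norms of $\mathrm{SL}_2(\Z)$ matrices via modular hyperbolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(X)$ be the number of matrices in $\SL_2(\Z)$ with entries in $[-X,X]$,
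and let $\Ssq(X)$ be the number of these for which the sum of the squares of
the entries is squarefree. Shparlinski and Xiao (2026) have used the
$\delta$-method to show that $\Ssq(X)=\fS N(X)+O(X^{19/10+o(1)})$ for an
explicit Euler product $\fS$. We give a short proof of this formula, which
also reduces the exponent to $15/8$. Fixing the largest entry of the matrix
turns the problem into the classical one of counting the points of a modular
hyperbola in a square.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and set-up}
For a matrix
\[
\gamma=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in\Gamma=\SL_2(\Z),
\]
we write
\[
\cR(\gamma)=a^2+b^2+c^2+d^2
\mand
\|\gamma\|_\infty=\max\{|a|,|b|,|c|,|d|\}.
\]
With $\Gamma_X=\{\gamma\in\Gamma:~\|\gamma\|_\infty\le X\}$, the two
quantities to be compared are
\[
N(X)=\#\Gamma_X
\mand
\Ssq(X)=\#\{\gamma\in\Gamma_X:~\cR(\gamma)\ \text{is squarefree}\}.
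\]

Prime values of $\cR(\gamma)$ have been studied by Friedlander and
Iwaniec~\cite{FrIw}, whose lower bound depends on a hypothesis of
Elliott--Halberstam type. For squarefree values there are two recent
unconditional results. Sedunova~\cite{Sed} treats the matrices with
$\cR(\gamma)\le Y$ and obtains an asymptotic formula with the error term
$O(Y^{11/12+o(1)})$. Her argument works with a correlation of sums of two
squares, which is tied to that ordering. Shparlinski and
Xiao~\cite[Theorem~1.1]{ShXi} treat $\Gamma_X$ and obtain an asymptotic formula
for $\Ssq(X)$ with the error term $O(X^{19/10+o(1)})$. They smooth the box and
detect the equation $ad-bc=1$ by the $\delta$-method, which calls for a
detailed study of oscillatory integrals and of twisted singular series.

Here we show that the theorem of~\cite{ShXi} follows directly from the
standard estimate for the number of solutions to $xy\equiv1\pmod q$ in a
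square. The only deep fact we use is the Weil bound for Kloosterman sums,
which is also needed in~\cite{ShXi}.

\subsection{Main result}
The local factors are $\beta_4=0$ and
\begin{equation}
\label{eq:beta}
\beta_{p^2}=\frac{\bigl(p-\bigl(\frac{-1}{p}\bigr)\bigr)^2}{p^2(p^2-1)}
\qquad (p\ \text{an odd prime}),
\end{equation}
where $\bigl(\frac{-1}{p}\bigr)$ is a Legendre symbol. They satisfy
$0\le\beta_{p^2}\le 2p^{-2}$, so that
\[
\fS=\prod_p(1-\beta_{p^2})
\]
is a positive constant. It is the same constant as in~\cite{ShXi}.

\begin{theorem}
\label{thm:main}
We have
\[
\Ssq(X)=\fS N(X)+O(X^{15/8+o(1)}),\qquad X\to\infty.
\]
\end{theorem}

Since $15/8<19/10$, this contains~\cite[Theorem~1.1]{ShXi}.

\subsection{General notation and conventions}
The constants implied by $O$ and $\ll$ are absolute. A factor $X^{o(1)}$ in an
upper bound is at most $X^\varepsilon$ for any fixed $\varepsilon>0$ and all
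large $X$, uniformly in the other parameters.

We reserve $p$ for primes and put $\e_q(t)=\exp(2\pi it/q)$. The symbols $\mu$
and $\varphi$ stand for the M\"obius and Euler functions, while $\tau(n)$ and
$\omega(n)$ count the divisors and the distinct prime divisors of $n$. The
bound
\[
2^{\omega(n)}\le\tau(n)=n^{o(1)},
\]
see~\cite[Equation~(1.81)]{IwKo}, is used without further mention.

\subsection{Outline of the approach}
As in any squarefree sieve, the task is to evaluate
\[
A_m(X)=\#\{\gamma\in\Gamma_X:~m\mid\cR(\gamma)\}
\]
for small $m$. By symmetry we may suppose that $c$ is positive and is the
entry of largest absolute value. For a given $c$, the matrices then correspond
to the solutions of
\[
ad\equiv1\pmod c,\qquad |a|,|d|<c,
\]
because the size condition on $b$ holds automatically. Prescribing $\gamma$
modulo $m$ confines $a$ and $d$ to arithmetic progressions, to which the
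standard estimate applies. We make no attempt to find cancellation in the part
of $c$ composed of primes dividing $m$, as this part is small on average.
Summation over $c$ gives $A_m(X)$ with the error term $O(mX^{3/2+o(1)})$ for
cubefree $m$; see Lemma~\ref{lem:Am}.

The individual ideas have precedents. Counting $\SL_2(\Z)$ matrices according
to their maximum norm goes back to Krieg~\cite{Krieg}. The work closest to ours
in method is that of Bulinski and Shparlinski~\cite{BuSh}, who count the
elements of $\Gamma_0(Q)$ in $\Gamma_X$ by fixing $c$ and passing to a modular
hyperbola, and who remark that other congruence subgroups can be treated
likewise. Their $c$ need not be the largest entry, so they also meet regions
with a curved boundary, which the symmetry of $\cR$ lets us avoid. The two
elementary steps in Lemma~\ref{lem:beta} and Section~\ref{sec:large} follow
\cite{ShXi} and rest on a change of variables used in~\cite{FrIw}; we include
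their proofs.

\section{Local densities}

\subsection{Densities modulo squares of primes}
For an integer $m\ge1$, let
\[
\cG_m=\SL_2(\Z/m\Z),\qquad
\cS_m=\{g\in\cG_m:~\cR(g)=0\},\qquad
\beta_m=\frac{\#\cS_m}{\#\cG_m}.
\]
By the Chinese Remainder Theorem, $\beta_m$ is multiplicative in $m$. We need
the well-known formula
\begin{equation}
\label{eq:order}
\#\cG_m=m^3\prod_{p\mid m}(1-p^{-2}),
\end{equation}
see~\cite[Exercise~1.2.3]{DiSh}, and the identities
\begin{equation}
\label{eq:squares}
\begin{split}
(a+d)^2+(b-c)^2&=\cR(\gamma)+2\det\gamma,\\
(a-d)^2+(b+c)^2&=\cR(\gamma)-2\det\gamma.
\end{split}
\end{equation}
For odd $m$, the four linear forms on the left give an invertible change of
variables modulo $m$, which identifies $\cS_m$ with the product of the two
conics
\begin{equation}
\label{eq:conics}
x^2+y^2\equiv\pm2\pmod m.
\end{equation}

\begin{lemma}
\label{lem:beta}
The densities $\beta_m$ satisfy $\beta_4=0$ and~\eqref{eq:beta}.
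\end{lemma}

\begin{proof}
If $4\mid a^2+b^2+c^2+d^2$, then $a,b,c,d$ have the same parity, and so
$ad-bc$ is even. Hence $\cS_4$ is empty.

Modulo an odd prime $p$, each conic~\eqref{eq:conics} has
$p-\bigl(\frac{-1}{p}\bigr)$ points~\cite[Lemma~6.24]{LiNi}. These points are
nonsingular, so each of them has $p$ lifts modulo $p^2$. Thus
$\#\cS_{p^2}=p^2\bigl(p-\bigl(\frac{-1}{p}\bigr)\bigr)^2$, and we divide by
$\#\cG_{p^2}=p^4(p^2-1)$.
\end{proof}

\subsection{Prescribing one entry}
Let $\rho_m(c)$ be the number of matrices in $\cS_m$ whose lower left entry is
congruent to $c$ modulo $m$.

\begin{lemma}
\label{lem:rho}
If $m$ is cubefree, then $\rho_m(c)\le6^{\omega(m)}m$ for every $c$.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem we may take $m=p$ or $m=p^2$. As $\#\cG_2=6$
and $\cS_4$ is empty, we may also assume that $p$ is odd. Let $n_\pm(y)$ be the
number of square roots of $\pm2-y^2$ modulo $m$. By~\eqref{eq:squares},
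\[
\rho_m(c)=\sum_{b\bmod m}n_+(b-c)\,n_-(b+c).
\]
A nonzero residue modulo $m$ has at most two square roots, and zero has
$m/p\le m^{1/2}$ of them. Moreover, $\pm2-y^2$ vanishes for at most two residues
$y$. Therefore
\[
\sum_{y\bmod m}n_\pm(y)^2\le4m+2m=6m,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Background on modular hyperbolas}

For all integers $q\ge1$, $h$ and $k$, the Kloosterman sum
\[
K_q(h,k)=\sum_{\substack{x,y\bmod q\\ xy\equiv1\bmod q}}\e_q(hx+ky)
\]
satisfies the Weil bound~\cite[Corollary~11.12]{IwKo}
\begin{equation}
\label{eq:Weil}
|K_q(h,k)|\le\tau(q)\gcd(h,k,q)^{1/2}q^{1/2}.
\end{equation}
The following consequence is classical. It is usually stated for intervals, as
in~\cite[Theorem~13]{Shp}, and we check that the usual proof covers
progressions.

\begin{lemma}
\label{lem:hyperbola}
Let $q$ and $\ell$ be coprime positive integers and let $0<L\le2q$. Let
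$\cI,\cJ\subseteq\Z$ be arithmetic progressions with difference $\ell$, each
having between $L-1$ and $L+1$ terms. Then
\[
\#\{(x,y)\in\cI\times\cJ:~xy\equiv1\bmod q\}
=\frac{\varphi(q)}{q^2}L^2+O\bigl(q^{1/2}\tau(q)^2\log^2(2q)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\bar\ell$ be the inverse of $\ell$ modulo $q$ and put
\[
F_\cI(h)=\frac1q\sum_{x\in\cI}\e_q(-\bar\ell hx).
\]
By orthogonality, the number in question equals
\[
\sum_{-q/2<h,k\le q/2}K_q(\bar\ell h,\bar\ell k)F_\cI(h)F_\cJ(k).
\]
The term $h=k=0$ is $\varphi(q)q^{-2}\#\cI\#\cJ=\varphi(q)q^{-2}L^2+O(1)$.

The sum defining $F_\cI(h)$ is geometric, with ratio $\e_q(-h)$ and at most
$3q$ terms. Hence $F_\cI(h)\ll1/h^*$, where $h^*=\max\{1,|h|\}$, and similarly
for $\cJ$. If $(h,k)\ne(0,0)$ and $t=\gcd(h,k,q)$, then
$h^*k^*\ge t\,(h/t)^*(k/t)^*$. So, by~\eqref{eq:Weil}, the remaining terms
contribute
\[
\ll\tau(q)q^{1/2}\sum_{t\mid q}t^{-1/2}
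\biggl(\,\sum_{|j|\le q}\frac1{j^*}\biggr)^2
\ll q^{1/2}\tau(q)^2\log^2(2q).\qedhere
\]
\end{proof}

\section{Counting matrices by their largest entry}

\subsection{Reduction to a square}
For an integer $c\ge1$, let $B_m(c)$ be the number of matrices
$\gamma\in\Gamma$ with lower left entry $c$ for which
\[
|a|,|d|<c\mand m\mid\cR(\gamma).
\]

\begin{lemma}
\label{lem:symmetry}
For all $m\ge1$ and $X\ge1$,
\[
A_m(X)=8\sum_{1\le c\le X}B_m(c)+O(1).
\]
\end{lemma}

\begin{proof}
The matrices with $\|\gamma\|_\infty=1$ and the term $c=1$ contribute $O(1)$.
If $\|\gamma\|_\infty=H\ge2$, then exactly one entry of $\gamma$ equals $\pm H$.
Indeed, the two entries which share a row or a column with such an entry are
coprime to $H$, and so have absolute value at most $H-1$. Were the fourth entry
$\pm H$, we would have $|\det\gamma|\ge H^2-(H-1)^2>1$.

Multiplication by
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on the left or on
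the right interchanges, up to sign, the rows or the columns. These two maps and
$\gamma\mapsto-\gamma$ are bijections of $\Gamma_X$ which preserve $\cR$. Thus
the eight choices of the position and the sign of the entry $\pm H$ contribute
equally to $A_m(X)$. Finally, $c\ge2$ is this entry if and only if
$|a|,|d|<c$, since these inequalities give $|b|\le((c-1)^2+1)/c<c$.
\end{proof}

\subsection{Fixing the largest entry}
Given $m$, we factor every positive integer $c$ as
\begin{equation}
\label{eq:factor}
c=uq,\qquad \gcd(q,m)=1,\qquad p\mid u\ \Longrightarrow\ p\mid m.
\end{equation}

\begin{lemma}
\label{lem:Bm}
For all $m\ge1$ and $1\le c\le X$, with $u$ and $q$ as in~\eqref{eq:factor},
\[
B_m(c)=\rho_m(c)\,u\left(\frac{4\varphi(q)}{m^2}+O(q^{1/2}X^{o(1)})\right).
\]
\end{lemma}

\begin{proof}
A matrix counted by $B_m(c)$ reduces to one of $\rho_m(c)$ elements of $\cS_m$.
Fix such an element and represent it by integers $a_0,b_0,c,d_0$, so that
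\begin{equation}
\label{eq:det}
a_0d_0\equiv1+b_0c\pmod m.
\end{equation}
Its lifts to $\Gamma$ with lower left entry $c$ correspond to the pairs
$(a,d)\equiv(a_0,d_0)\pmod m$ for which $b=(ad-1)/c$ is an integer congruent to
$b_0$ modulo $m$, that is, for which $ad\equiv1+b_0c\pmod{cm}$. Now $cm$ is the
product of the coprime numbers $q$ and $\ell=um$. Hence these conditions split
into
\begin{equation}
\label{eq:mod q}
ad\equiv1\pmod q
\end{equation}
and
\begin{equation}
\label{eq:mod l}
(a,d)\equiv(a_0,d_0)\pmod m,\qquad ad\equiv1+b_0c\pmod\ell.
\end{equation}

The system~\eqref{eq:mod l} has exactly $u$ solutions modulo $\ell$. To see
this, choose $a\equiv a_0\pmod m$ in any of the $u$ possible ways. A prime
$p\mid u$ divides both $m$ and $c$, so $p\nmid a$ by~\eqref{eq:det}. On writing
$d=d_0+my$, the last congruence in~\eqref{eq:mod l} becomes
\[
ay\equiv\frac{1+b_0c-ad_0}{m}\pmod u,
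\]
where the right side is an integer by~\eqref{eq:det}. As $\gcd(a,u)=1$, there is
exactly one solution $y$ modulo $u$.

Each solution of~\eqref{eq:mod l} restricts $a,d\in(-c,c)$ to two progressions
with difference $\ell$, whose numbers of terms are within $1$ of
$L=2c/\ell=2q/m$. By Lemma~\ref{lem:hyperbola}, the
congruence~\eqref{eq:mod q} holds for
$4\varphi(q)/m^2+O(q^{1/2}X^{o(1)})$ of these pairs $(a,d)$, and the lemma
follows.
\end{proof}

\subsection{Summing over the largest entry}

\begin{lemma}
\label{lem:Am}
Uniformly over cubefree $m\le X$,
\[
A_m(X)=\beta_mN(X)+O(mX^{3/2+o(1)}).
\]
\end{lemma}

\begin{proof}
We insert Lemma~\ref{lem:Bm} into Lemma~\ref{lem:symmetry}. With $u$ running
over the positive integers composed of primes dividing $m$, we have
\[
\sum_u u\sum_{q\le X/u}q^{1/2}
\le X^{3/2}\sum_u u^{-1/2}
=X^{3/2}\prod_{p\mid m}\frac1{1-p^{-1/2}}
\le4^{\omega(m)}X^{3/2}.
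\]
In view of Lemma~\ref{lem:rho}, the error terms therefore add up to
$O(mX^{3/2+o(1)})$.

For the main terms we use
\[
u\varphi(q)=c\sum_{t\mid q}\frac{\mu(t)}t
=\sum_{\substack{tn=c\\ \gcd(t,m)=1}}\mu(t)\,n .
\]
If $c$ is confined to a class $c_0$ modulo $m$, then for each $t$ the variable
$n$ is also confined to one class. The positive integers $n\le Z$ in any class
modulo $m$ have sum $Z^2/(2m)+O(Z)$. Consequently,
\begin{align*}
\sum_{\substack{1\le c\le X\\ c\equiv c_0\bmod m}}u\varphi(q)
&=\sum_{\substack{t\le X\\ \gcd(t,m)=1}}\mu(t)
\left(\frac{X^2}{2mt^2}+O\left(\frac Xt\right)\right)\\
&=\frac{X^2}{2m}\prod_{p\nmid m}(1-p^{-2})+O(X\log X)\\
&=\frac{3m^2X^2}{\pi^2\,\#\cG_m}+O(X\log X),
\end{align*}
by~\eqref{eq:order}. Note that the main term does not depend on $c_0$. We
multiply by $32\rho_m(c_0)/m^2$ and sum over $c_0$ modulo $m$. Since
\[
\sum_{c_0\bmod m}\rho_m(c_0)=\#\cS_m\le6^{\omega(m)}m^2,
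\]
we arrive at
\begin{equation}
\label{eq:Am}
A_m(X)=\frac{96}{\pi^2}\beta_mX^2+O(mX^{3/2+o(1)}).
\end{equation}
The case $m=1$ reads $N(X)=96\pi^{-2}X^2+O(X^{3/2+o(1)})$. Substituting this
back into~\eqref{eq:Am} and using $\beta_m\le1$, we obtain the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Large square divisors}
\label{sec:large}
By~\eqref{eq:squares}, a matrix $\gamma\in\Gamma$ with $\cR(\gamma)=n$ is
determined by a representation of $n+2$ and a representation of $n-2$ as a sum
of two squares. An integer $s\ge1$ has at most $4\tau(s)$ such representations,
and $0$ has one. Hence $\cR$ takes each value at most $X^{o(1)}$ times on
$\Gamma_X$. All its values there lie in $[1,4X^2]$, and so, for every $k\ge1$,
\begin{equation}
\label{eq:tail}
A_{k^2}(X)\le k^{-2}X^{2+o(1)}.
\end{equation}

\subsection{Completion of the proof}
The sum $\sum_{k^2\mid n}\mu(k)$ detects squarefree $n$, and
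$\fS=\sum_{k\ge1}\mu(k)\beta_{k^2}$ by Lemma~\ref{lem:beta} and
multiplicativity. Thus
\[
\Ssq(X)-\fS N(X)=\sum_{k\ge1}\mu(k)\bigl(A_{k^2}(X)-\beta_{k^2}N(X)\bigr).
\]
Only squarefree $k$ contribute, and for these $k^2$ is cubefree and
$\beta_{k^2}\le2^{\omega(k)}k^{-2}$. Put $D=X^{1/8}$. For $k\le D$ we apply
Lemma~\ref{lem:Am}. For $k>D$ we bound the two terms separately,
using~\eqref{eq:tail} and the estimate $N(X)\ll X^2$ from~\eqref{eq:Am}. This
gives
\[
\bigl|\Ssq(X)-\fS N(X)\bigr|
\le\left(D^3X^{3/2}+D^{-1}X^2\right)X^{o(1)}=X^{15/8+o(1)},
\]
which proves Theorem~\ref{thm:main}.\qed

\section{Comments}

Shparlinski and Xiao also prove that $\cR(\gamma)$ is a product of at most nine
distinct primes for $\gg N(X)/\log X$ matrices $\gamma\in\Gamma_X$;
see~\cite[Theorem~1.2]{ShXi}. The $\delta$-method enters their weighted sieve
argument only through the estimate
\[
A_m(X)-\beta_mN(X)\ll m^{-3/5}X^{19/10+o(1)},
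\]
which is needed for squarefree $m\le X^{1/4}$. In this range
$mX^{3/2}\le m^{-3/5}X^{19/10}$, so Lemma~\ref{lem:Am} can be used in its place,
with the rest of their argument unchanged.

On the other hand, Lemma~\ref{lem:symmetry} relies on the symmetry of the cube
$[-X,X]^4$. We make no claim about translated boxes, which are mentioned
in~\cite{ShXi} as a further setting for the $\delta$-method.

\end{document}
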